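# Hamilton cycles in random graphs and digraphs: fast on average at every density

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

An algorithm *solves HAM* if, on every input, it outputs a Hamilton cycle or correctly reports that none exists. The input is an adjacency matrix with unit-cost access, and $n$ and $p$ are given.

**Previous results.** For the random graph $G(n,p)$, expected time $O(n/p)$ was obtained by Gurevich and Shelah [12] for constant $p$, by Thomason [16] for $p\ge 12n^{-1/3}$, by Alon and Krivelevich [1] for $p\ge70n^{-1/2}$, and by Anastos [2] for $p\ge 5000/n$.

Koana, Kumabe and Nederlof [14] recently gave a deterministic $2^{o(n)}$-time algorithm for directed Hamiltonicity; see [7] for a randomized one. When $np$ is bounded, minimum degree at least 2 is exponentially unlikely. So [2] and [14] together immediately give expected polynomial time on $G(n,p)$ for all $p$. I take this combination as the state of the art for graphs.

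For the random digraph $D(n,p)$, the algorithms of Angluin and Valiant [4] and Frieze [10] succeed with high probability, but do not solve HAM on every input. The methods of [1, 2] reverse segments of paths, which is impossible in a digraph. A degree test followed by [14] handles $np\le(\frac12-\varepsilon)\log\log n$. I know of no expected polynomial-time result for digraphs between this range and Thomason's.

**New results.** The first theorem extends expected polynomial time to digraphs at every density.

**Theorem 1.** There is a deterministic algorithm that solves HAM for digraphs and has expected time $O(n^6)$ on $D(n,p)$ for every $p\in[0,1]$.

The second determines the optimal expected time for graphs at every density. Put
$$f(n,p)=n\cdot\min\left\{\frac1p,\ \frac{e^{np}}{(1+np)^2}\right\}.$$

**Theorem 2.** There is a deterministic algorithm that solves HAM for graphs and has expected time $O(f(n,p))$ on $G(n,p)$ for every $p=p(n)\in[0,1]$. Every algorithm that solves HAM, even a randomized one, reads $\Omega(f(n,p))$ entries in expectation.

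This improves the bound $O(n/p)$ by an unbounded factor whenever $np\le\log n+\log\log n-\omega(1)$. For constant $np$, the time drops from quadratic to linear.

The main work is the following theorem, whose proof uses neither [2] nor [14].

**Theorem 3.** There are a constant $C$ and a deterministic algorithm solving HAM such that, on $D(n,p)$ or $G(n,p)$ with $np\ge C$, the running time is at most $O(n^6)+\xi$, where $\xi\ge0$ and $\mathbb E\xi=O(1)$.

Choosing $p$ to make the expected number of edges $m$, and conditioning on exactly $m$ edges, costs a factor $O(n^2)$. Hence expected polynomial time also holds for every $m$ in $G(n,m)$, the form of the question in [11], and in $D(n,m)$.

**Quoted results.** Theorems 1 and 2 use (A), and only for $np<C$. Theorem 2 also uses (B).

* **(A)** [14, Theorem 1.2] Directed Hamiltonicity is decidable deterministically in time $2^{O(n(\log\log n)^2/\sqrt{\log n})}$. By deleting arcs one at a time, a cycle can be found within the same bound.
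* **(B)** [3, Theorem 1.2] There is a deterministic algorithm that outputs a Hamilton cycle, a certificate of non-Hamiltonicity, or "failure". On $G(n,p)$, for any $p$, it gives one of the first two outputs in time $O(n/p)$ with probability $1-o(n^{-7})$.

I also use Hall's theorem, Harris's inequality, the $O(n^22^n)$ Held–Karp algorithm, and three further classical facts.

* *Beneš networks.* For $N$ a power of two, there is an explicit acyclic digraph with $N$ inputs, $N$ outputs, $O(N\log N)$ nodes, and in- and out-degrees at most 2, in which any equal-sized sets of inputs and outputs are joined by vertex-disjoint paths.
* *Ghouila-Houri's theorem.* A digraph is Hamiltonian if all in- and out-degrees are at least half its order.
* *Finner's inequality* [9]. If events $E_i$ depend on independent variables, each of which affects at most two events, then $\Pr(\bigcap E_i)\le\prod\Pr(E_i)^{1/2}$.

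**Method.** We cover non-expanding sets by exhaustive search, as Anastos does, but replace rotations by an absorbing structure. The use of an embedded switching network follows [6, 13]. Reserving neighbours for endangered vertices comes from [8], long paths by depth-first search from [5], and short augmenting paths in expanders from [15].

## 2. Typical digraphs

In Sections 2–5, $D$ is either $D(n,p)$, or $G(n,p)$ with each edge replaced by two opposite arcs. Its vertex set is $V$ and its underlying simple graph is $G$. In both models distinct vertex pairs are independent, an arc has probability $p$, and an edge of $G$ has probability at most $2p$.

Put
$$c=np,\quad \lambda=\log n,\quad \rho=1/5000,\quad \tau=\rho c/8,\quad \ell=\lambda^{101},\quad\gamma=\sqrt\lambda .$$
Fix a sufficiently small $\delta>0$ and then a sufficiently large $C$. Assume that $c\ge C$ and $n$ is large. The constant in $O(\delta n)$ never depends on $\delta$. Immaterial rounding is omitted, and all choices are made by fixed deterministic rules.

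A *linear forest* is a set of vertex-disjoint directed paths, with single vertices allowed. Each path has a *start* and an *end*, called its *endpoints*. Let $e(X,Y)$ count the arcs from $X$ to $Y$.

Given a linear forest $F\subseteq D$, make it spanning by adding single vertices. Call a vertex *visible* if its degree in $G$ is at most $c\lambda$ and it is either an endpoint or lies on a path with at most $\ell$ vertices. The multigraph $G/F$ has the paths as nodes. Its edges are the edges of $G$ between visible vertices that do not underlie arcs of $F$. An edge is *$F$-short* if it lies on a cycle of $G/F$ of length at most $\gamma$. Loops and pairs of parallel edges count as cycles.

**Lemma 4.** With probability $1-O(e^{-2n})$ the following hold.

* **(P1)** $\big|e(X,Y)-p|X||Y|\big|\le\delta^3cn$ for all $X,Y\subseteq V$.
* **(P2)** If $c\ge\lambda^{13}$, then $e(X,Y)>0$ whenever $|X|,|Y|\ge n/\lambda^6$.
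* **(P3)** If $c<\lambda^{13}$, then every linear forest $F\subseteq D$ has at most $\delta n$ $F$-short edges.

*Proof.* The variable $e(X,Y)$ is a sum of independent variables in $[0,2]$. Its mean is at most $cn$ and within $c$ of $p|X||Y|$. So (P1) fails with probability at most $4^ne^{-\Omega(\delta^6cn)}$. Similarly, (P2) fails with probability at most $4^ne^{-n\lambda/3}$.

Suppose $F$ violates (P3). Go through the nodes of $G/F$ in order. While the current node lies on a cycle of length at most $\gamma$ having an edge outside all previously chosen cycles, choose such a cycle, with this node as its base. At least $u=\delta n/\gamma$ cycles are chosen. We bound the expected number of configurations consisting of $F$ and the first $u$ cycles.

The choice of $F$ contributes at most $(1+c)^n$. The nondecreasing sequence of bases has at most $4^n$ possibilities. Describe each cycle by two walks from its base and a closing edge not named before. A step of a walk uses either an edge already named (at most $\ell c\lambda$ choices) or a new pair (at most $\ell n$ choices, each present with probability at most $2p$). The closing edge has at most $\ell^2$ choices. Each cycle therefore contributes at most
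$$\gamma^2(\ell c\lambda+2\ell c)^\gamma\cdot 2\ell^2p=n^{-1+o(1)}.$$
The total is at most $\exp\big(O(n\log\lambda)-(1-o(1))\delta n\sqrt\lambda\big)$. ∎

One more property, (P4), is defined in Section 5.3, where it is shown to hold with probability $1-O(e^{-2n})$. Call $D$ *typical* if (P1)–(P4) hold.

We need three consequences of (P1). First,
$$e(X,Y)>4n\quad\text{whenever } |X|,|Y|\ge\delta n. \tag{1}$$

Second, call a nonempty set $X$ *crowded* if $|X|\le2000\delta n$ and $X$ spans at least $\tau|X|/200$ edges of $G$. Then
$$\text{a union of disjoint crowded sets has fewer than }\delta n\text{ vertices.} \tag{2}$$
To see this, add the sets one at a time. By induction the new union $X$ has size at most $2001\delta n$. So (P1) gives $\tau|X|/200\le2001\delta c|X|+\delta^3cn$, which forces $|X|<\delta n$.

**Lemma 5 (cleaning).** Assume (P1). Suppose we are given a set $Z'$ of size $O(\delta n)$, at most 1200 vertex classes of size at least $\rho n$, and some disjoint vertex pairs. We can find $Z\supseteq Z'$ of size $O(\delta n)$ that splits no pair and has the following property. For every class $U$, each vertex outside $Z$ has at least $2\tau$ out-neighbours and at least $2\tau$ in-neighbours in $U\setminus Z$.

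*Proof.* Start with $Z'$ and its partners. Repeatedly add a violating vertex and its partner. Suppose some class $U$ and some direction account for $\delta n$ violations, and consider the first such moment. Then $|Z|=O(\delta n)\le\rho n/2$. These $\delta n$ vertices have fewer than $2\tau\delta n=\rho\delta cn/4$ arcs of that direction with $U\setminus Z$. But (P1) gives at least $\rho\delta cn/2-\delta^3cn$ such arcs, a contradiction. ∎

## 3. The algorithm

Fix 612 disjoint *regions* of $n/2000$ vertices each. Let $R$ be their union and let $V_0=V\setminus R$, so $|V_0|\ge n/2$. Sections 4 and 5 prove the following.

**Proposition 6.** Let $D$ be typical and let $S\subseteq V$ have size at most $5\delta n$. There is a deterministic procedure that makes at most $n$ *attempts*, each taking time $O(n^4)$. In an attempt it names sets $W\subseteq R\setminus S$ and $Z\subseteq V$ with $|Z|=O(\delta n)$. It is then handed a spanning linear forest of $D-W$ with no endpoint in $Z$. Whatever forests it is handed, it ends by returning either a Hamilton cycle of $D$ or a crowded set disjoint from $S$.

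A *demand* is a pair $(v,+)$ or $(v,-)$. It is *met* by an arc leaving $v$ or entering $v$, respectively. For a set $X$ of demands, let $V(X)$ be their vertices and let $N(X)$ be the set of other ends of the arcs of $D$ meeting them. Put $N[X]=V(X)\cup N(X)$. Two demands $d,d'$ are adjacent if $N[d]\cap N[d']\ne\emptyset$. This defines connected sets and components of demands.

**Lemma 7 (extension).** In any digraph, let $P$ be a linear forest, $Y$ a set of vertices not on $P$, and $X$ a set of demands. In time $O(n^4)$ we can do one of the following:

* add at most $|X|$ arcs between $V(X)$ and $Y$ to $P$, obtaining a linear forest that meets all of $X$; or
* find a connected $X'\subseteq X$ with $|(N(X')\cap Y)\setminus V(X')|<|X'|$.

*Proof.* Put $X_0=X$. Given $X_i\neq\emptyset$, find a maximum matching of its demands to their neighbours in $Y\setminus V(X_i)$. Let $X_{i+1}$ consist of the demands reachable from unmatched demands by alternating paths.

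If $X_{i+1}=X_i$, then $X_i$ satisfies the inequality in the second outcome. So does one of its components, since the components have disjoint sets $N[\cdot]$.

Otherwise the sets decrease to $\emptyset$. The demands of $X_i\setminus X_{i+1}$ have distinct partners outside $V(X_i)\cup N[X_{i+1}]$. Process the levels from last to first, adding the matching arc of each demand of $X_i\setminus X_{i+1}$ that is still unmet. The arcs from deeper levels lie inside $N[X_{i+1}]$. Thus each new arc attaches an isolated vertex to an endpoint, and we keep a linear forest. ∎

A *cover* of a set $K$ of demands is a choice of one arc meeting each demand, such that the chosen arcs form a linear forest. If $D$ is Hamiltonian and $|K|<n$, a cover exists. Exhaustive search examines $w(K)=\prod_{d\in K}|N(d)|$ choices.

**Algorithm.** Start with a set of demands $Q=\emptyset$ and a set of vertices $J=\emptyset$.

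1. Search for a cover of each component of $Q$. If a component of size less than $n$ has none, answer "not Hamiltonian". Otherwise let $P$ be the union of these vertex-disjoint covers.
2. Run Proposition 6 with $S=V(P)\cup J$. If it returns a Hamilton cycle, verify and output it. If it returns a crowded set, add that set to $J$ and go to step 1.
3. Whenever the procedure names $W,Z$, apply Lemma 7 with $Y=V_0\setminus N[Q]$, taking for $X$ the demands at $Z\setminus W$ not met by $P$. In the first outcome, add the other vertices of $V\setminus W$ as single vertices and hand over the forest. In the second outcome, add $X'$ to $Q$ and go to step 1.

Run Held–Karp in parallel and stop as soon as either algorithm answers. If a step above cannot be carried out, continue with Held–Karp alone. Every answer is correct.

*Proof of Theorem 3.* Suppose $D$ is typical. Each addition $X'$ is disjoint from $Q$ and adds at most $2|X'|$ vertices to $N[Q]\cap V_0$. Each component $K$ of $Q$ is a union of such additions, and different components have disjoint sets $N[K]$. Hence
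$$|N[K]\cap V_0|\le2|K|. \tag{3}$$

We claim that always $|Q|<2\delta n$. After an addition, $|Q|=O(\delta n)$ by induction, so (3) gives $|V_0\setminus N[Q]|\ge\delta n$. By (1), $Q$ then has fewer than $\delta n$ demands of each sign, as claimed.

Also $|J|<\delta n$ by (2). Thus $|S|\le5\delta n$, and step 1 is executed at most $n$ times.

Call a nonempty connected set $K$ of at most $2\delta n$ demands *thin* if it satisfies (3). Let $w^*$ be the largest $w(K)$ over thin sets, or zero if there are none. On typical inputs the running time is $O(n^6+n^3w^*)$. We show that
$$\mathbb E\sum_{K\text{ thin}}w(K)^5\le n. \tag{4}$$

The sum counts thin sets $K$ together with five choices of an arc for each demand. Let $|K|=s$. Form a subgraph $\Gamma\subseteq G$ from

* the at most $5s$ chosen arcs;
* one edge from $V(K)$ to each vertex of $N(K)\cap V_0$;
* at most $2(s-1)$ edges witnessing that $K$ is connected.

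Then $\Gamma$ is connected and has $t\le9s$ edges. A connected graph with $t$ edges unfolds into a plane tree with $t$ edges whose nodes are labelled by vertices. So there are at most $4^tn^{t+1}$ candidates for $\Gamma$, each present with probability at most $(2p)^t$. Given $\Gamma$, there are $2^{O(s)}$ possibilities for $K$ and the five choices, since each choice is a subset of the $4t$ edge–demand incidences.

No demand of $K$ has a neighbour in $V_0\setminus V(\Gamma)$. This forbids an arc on each of at least $(s/2)(n/4)$ distinct pairs, none of which is an edge of $\Gamma$. The left side of (4) is therefore at most
$$n\sum_{s\ge1}2^{O(s)}c^{9s}e^{-cs/8}\le n.$$

By (4), $\mathbb E[n^3w^*\mathbf 1_{w^*>n}]\le n^{-1}\mathbb E[(w^*)^5]\le1$. Atypical inputs contribute $O(e^{-2n}n^22^n)=o(1)$ to the expectation. ∎

## 4. A hub that joins paths into one cycle

Name the regions $U_j,U_j'$ for $j\in\mathbb Z_4$, then $U''$ and $U'''$, and finally $R_i^+,R_i^-$ for $0\le i\le300$. Put $U=\bigcup U_j$ and $U'=\bigcup U_j'$.

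In this section (P1) holds, $Z_1$ is a set given by Lemma 5 for the eight classes $U_j,U_j'$, and we work entirely in $D-Z_1$. From now on, **whenever a crowded set is found, the construction stops and returns it.**

A *zigzag* from $u$ to $v$ is a path $u\to\cdot\leftarrow\cdot\to\cdots\to v$ whose arcs alternate in direction and whose length is at least 5 and congruent to 1 modulo 4.

**Lemma 8 (routing).** Suppose $O(n/\lambda^2)$ requests arrive one at a time, each asking for a directed path or a zigzag from a vertex $u$ to a vertex $v\ne u$. Suppose every requested vertex lies outside $U\cup U'$ or on an earlier path, and occurs in at most four requests. Then we can answer each request by a path whose interior lies in $U\cup U'$ and avoids all earlier paths. The first $r$ paths have $O(r\lambda)$ vertices in total.

*Proof.* **Private neighbours.** To *serve* a vertex is to reserve for it five out-neighbours and five in-neighbours in each $U_j$. No vertex is reserved twice. We first show how to handle up to $\delta n$ calls to serve a vertex. Between calls we maintain that every unserved vertex has fewer than $\tau$ reserved neighbours in $G$.

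A call starts a batch containing the called vertex. Using augmenting paths, match the 40 requirements of each batch vertex to distinct vertices that were unreserved before the call. The matched vertices count as reserved, and this set only grows. If an unserved vertex outside the batch now has at least $\tau$ reserved neighbours, call it *forced*, add it to the batch and continue. Otherwise finalize the assignments.

Each requirement has at least $\tau$ candidates. If an augmentation fails, we obtain sets $X,Y$ with $|Y|<40|X|$ such that each vertex of $X$ has at least $\tau$ neighbours in $Y$. Then $X\cup Y$ is crowded. If the number of forced vertices reaches the number $t$ of calls, then the forced and reserved vertices number at most $81t$ and span at least $\tau t/2$ edges. This set is also crowded. Both sets are small enough, since at most $2\delta n$ vertices have entered batches.

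**Blocked vertices.** After each request, *block* the vertices of $U'$ in the interior of its path. Then repeatedly block any vertex with at least $\tau$ blocked neighbours. If the second rule ever accounts for half of the blocked vertices, the blocked set is crowded. Each path will use $O(\lambda)$ vertices of $U'$, so after $r$ requests only $O(r\lambda)=o(n)$ vertices are blocked.

**Answering a request.** Give the vertices of $U_j\cup U_j'$ index $j$. For this request only, give $u$ index 0 and $v$ index 1. A *step* goes from a vertex $x$ of index $j$ to a vertex $y$ of index $j+1$. It requires the arc $x\to y$, except that for a zigzag and odd $j$ it requires $y\to x$.

From $u$, take steps to unused private neighbours, serving vertices as needed, until a step lands on an unblocked vertex $u'\in U$. Do the same backwards from $v$, reaching an unblocked $v'\in U$. Every step lands on a fresh vertex that is blocked or is the last of its walk. So the first $r$ requests take $O(r\lambda)=o(n)$ such steps and calls.

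Let $X_0=\{u'\}$, and let $X_{i+1}$ be the set of unblocked vertices of $U'$ one step after $X_i$. Each vertex of $X_i$ has at least $\tau$ neighbours in $X_{i+1}$. If $|X_i|<\delta n$, then either $|X_{i+1}|\ge2|X_i|$ or $X_i\cup X_{i+1}$ is crowded. Once $|X_i|\ge\delta n$, (1) shows that every later set contains more than half of its region.

The same holds backwards from $v'$. The two searches meet in $U_0'$ after $O(\lambda)$ steps, and we shorten the resulting walk to a path. The index advances by one at each step, so the whole path from $u$ to $v$ has the required orientation and length. ∎

**Lemma 9 (hub).** Let $A,B$ be sets of at most $m=n/\lambda^5$ vertices outside $U\cup U'\cup U''$. We can find $W_0\subseteq U\cup U'\cup U''$ with the following property. For every linear forest $F\subseteq D-W_0$ whose paths start in $B$ and end in $A$, we can find a directed cycle with vertex set $V(F)\cup W_0$. Here $F$ may pass through $Z_1$.

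*Proof.* Identify $A$ with inputs and $B$ with outputs of a Beneš network of size $O(m\lambda)$, and delete the other inputs and outputs. Represent each internal node $z$ by two new vertices $z^+,z^-\in U''$. Put $a^+=a$ for $a\in A$ and $b^-=b$ for $b\in B$. Request a zigzag from $z^+$ to $z^-$ for each internal node $z$, and from $x^+$ to $y^-$ for each network arc $xy$.

Apart from $A\cup B$, every vertex of these zigzags is a *source* (all its zigzag arcs leave it) or a *sink* (all enter it). There are equally many of each. Call the sinks $s_1,\dots,s_r$ and the sources $t_1,\dots,t_r$, where $r=O(m\lambda^2)$.

Next build $r-1$ *switches*. For each, take new vertices $a,a',b,b'\in U''$ and request zigzags from both $a,a'$ to both $b,b'$. These form an alternating cycle of length divisible by 4. Write its arcs as $x_j\to y_j$ and $x_j\to y_{j+1}$, with indices modulo an even number $h$. Request directed paths from $y_j$ to $x_{j+1}$ for $2\le j\le h-1$.

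Together with the arcs $x_j\to y_j$, these paths form two *strands*, from $x_1$ to $y_1$ and from $x_2$ to $y_h$. Together with the arcs $x_j\to y_{j+1}$ instead, they form paths from $x_1$ to $y_h$ and from $x_2$ to $y_1$ on the same vertices, because $h$ is even. We call this change *flipping* the switch.

Finally, request directed paths to form $r$ *lanes*. Lane $i$ runs from $s_i$ through the second strand of switch $i-1$ and the first strand of switch $i$, where these exist, to $t_i$. Let $W_0$ be the union of the lanes. There are $O(m\lambda^3)$ requests in all, and at most four at any vertex, so Lemma 8 applies.

Given $F$, join its ends to its starts by disjoint paths in the network. Mark the zigzags of the network arcs used, and those from $z^+$ to $z^-$ for the unused internal nodes $z$. Take the odd-numbered arcs of the marked zigzags and the even-numbered arcs of the other network zigzags. Every source and every end of $F$ gets exactly one outgoing arc. Every sink and every start of $F$ gets exactly one incoming arc. There are no other incidences.

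With $F$ and the lanes, these arcs form disjoint cycles covering $V(F)\cup W_0$, and each cycle contains a lane. For $i=1,\dots,r-1$, flip switch $i$ if its strands lie on different cycles. A flip merges those two cycles. Afterwards the vertices of all lanes lie on one cycle, so it is the only cycle. ∎

## 5. Proof of Proposition 6

Each attempt consists of $O(n)$ graph searches, augmentations and greedy steps, each taking time $O(n^3)$. In the sparse case we also find short edges, by one search per edge in a graph with $O(n\lambda^{13})$ edges. So an attempt takes time $O(n^4)$. All crowded sets found lie outside a set $Z_1\supseteq S$.

On receiving a forest, we first join paths greedily, as long as an arc leads from the end of one path to the start of another. By (1), fewer than $2\delta n$ paths remain. If $c\ge\lambda^{13}$, fewer than $2n/\lambda^6$ remain, by (P2).

### 5.1 The case $c\ge\lambda^{13}$

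Obtain $Z_1\supseteq S$ from Lemma 5 for the classes $U_j,U'_j$. Choose $T\subseteq U'''\setminus Z_1$ of size $n/\lambda^5$, and build the hub for $A=B=T$. Maintain a set $X$ of demands, initially empty. Each attempt names $W=W_0\cup T$ and $Z=Z_1\cup V(X)$.

After the greedy joining, try to match the demands that the forest leaves unmet at its endpoints to distinct neighbours in $T\setminus N(X)$. If this succeeds, extend the paths accordingly and add the unused vertices of $T$ as single vertices. Lemma 9 gives a Hamilton cycle.

Otherwise add a set of demands violating Hall's condition to $X$, and begin a new attempt. This enlarges $X$ by at most $4n/\lambda^6$ new demands and preserves $|N(X)\cap T|\le|X|$. If $|X|<2n/\lambda^6$ before the addition, then $|T\setminus N(X)|\ge n/\lambda^6$ after it, and (P2) gives $|X|<2n/\lambda^6$ again. So $|Z|=O(\delta n)$ and there are fewer than $n$ attempts.

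### 5.2 The case $c<\lambda^{13}$: wires

In this case we reduce the number of paths to $n/\lambda^{100}$ in 300 rounds, and then lead the remaining endpoints to the hub.

In each $R_i^\pm\setminus S$, run depth-first search until the finished and unvisited sets have equal size. No arc goes from the first set to the second. By (1), the stack is then a path missing fewer than $2\delta n$ vertices of $R_i^\pm\setminus S$.

Cut this path into *wires*, discarding a remainder. Wires have $\lambda^6$ vertices if $i=0$ and $\ell$ vertices otherwise, rounded down to even numbers. The first, third, fifth, … arcs of a wire are its *links*. Each wire vertex is thus the *tail* or the *head* of exactly one link. Let $F_0$ be the forest of all wires.

Let $Z_0$ consist of $S$, the vertices of the regions $R_i^\pm$ not on wires, the vertices of degree above $c\lambda$, and the ends of $F_0$-short edges. By (P1) and (P3), $|Z_0|=O(\delta n)$. Obtain $Z_1\supseteq Z_0$ from Lemma 5, with the classes $U_j,U_j'$ and with the links as pairs.

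The following terms refer to an exceptional set that contains $Z_1$ and splits no link.

* A link is *live* if it avoids the exceptional set.
* To *trim* a wire is to delete its initial and final runs of exceptional vertices.
* A *chord* is an arc from the tail of a live link to the head of a live link in the same region, whose underlying edge is not on a wire.

Distinct chords have distinct underlying edges, and none of these is $F_0$-short. Therefore
$$\text{every closed trail of chords in }G/F_0\text{ has length greater than }\gamma. \tag{5}$$

### 5.3 Funnels to the hub

In $R_0^\pm$ we use the exceptional set $Z_1$ and trim the wires. This part of the construction is the same in all attempts.

For live links $g,g'$ in $R_0^+$, write $g\Rightarrow g'$ if a chord goes from the tail of $g$ to the head of $g'$. At most $2n$ arcs lie over wire edges. So, by (1), there is such a pair from any set of $\delta n$ live links to any other.

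Let $L=\lceil6\log_2\lambda\rceil$. We construct sets $\Lambda_0,\dots,\Lambda_L$ of $2\delta n$ live links each, not necessarily disjoint. For $j\ge1$, each $g\in\Lambda_j$ will have a parent $g'\in\Lambda_{j-1}$ with $g\Rightarrow g'$, and each parent will have at most four children. Moreover, $\Lambda_j$ will have at most $\lceil2\delta n/2^j\rceil$ ancestors in $\Lambda_0$.

Choose any $\Lambda_0$. Given $\Lambda_{j-1}$, greedily assign distinct children, at most four per parent, until no assignment is possible. At least $\delta n$ live links remain unassigned, so fewer than $\delta n$ parents have fewer than four children. There are thus at least $4\delta n$ children. Among their ancestors in $\Lambda_0$, keep the half with the most descendants among these children. Let $\Lambda_j$ consist of $2\delta n$ of those descendants.

Call the members of $\Lambda_L$ *leaves*, and their at most $n/\lambda^6$ ancestors in $\Lambda_0$ *roots*. The *route* of a leaf is its ancestral sequence $g_L\Rightarrow\dots\Rightarrow g_0$. Its links lie on distinct wires, since a shortest repetition would contradict (5).

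Two leaves *conflict* if their routes meet a common wire. A link lies on at most $(L+1)4^L$ routes. So each leaf conflicts with at most
$$(L+1)^2\lambda^64^L\le\Delta:=\lambda^{19}$$
leaves, including itself.

Suppose a path disjoint from these wires ends at $v$, and $v$ has an arc to the head of $g_L$. We can *attach* $v$ by adding this arc and the chords of the route, and deleting the links $g_L,\dots,g_0$. Since the wires are distinct, the result is a linear forest. The only change to its endpoints is that the tail of $g_0$ replaces $v$ as an end. Attachments through pairwise non-conflicting leaves can be made simultaneously.

Make the same construction in $R_0^-$ with all arcs reversed, in order to attach starts. Let $A$ consist of the ends of the wires in $R_0^\pm$ and the tails of the roots in $R_0^+$. Let $B$ consist of the starts of those wires and the heads of the roots in $R_0^-$. Both sets avoid $Z_1$ and have size at most $n/\lambda^5$. Build the hub $W_0$ for them.

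Call a nonempty set $X\subseteq V\setminus R_0^+$ of size at most $n/\lambda^{100}$ *jammed* if each of its vertices can be given arcs to the heads of four distinct leaves, so that the leaf of each of these $4|X|$ arcs conflicts with the leaf of another. Define jammed sets for $R_0^-$ symmetrically. The last property of typical digraphs is the following.

* **(P4)** If $c<\lambda^{13}$, then for each sign and all sets $S,Z_1$ for which the construction of the $\Lambda_j$ can be completed, every family of disjoint jammed sets has total size less than $\delta n$.

**Lemma 10.** (P4) holds with probability $1-O(e^{-2n})$.

*Proof.* Fix $S$, $Z_1$ and the sign $+$, and expose $D[R_0^+]$. This determines the leaves and their conflicts. The arcs entering $R_0^+$ remain independent.

For a jammed set of size $s$, the conflict graph on its $4s$ arcs has no isolated vertex. It therefore has a spanning forest with at most $2s$ trees. Specify one initial arc in each tree, in at most $2^{4s}$ ways. The leaf of an initial arc has at most $n$ choices. For any other arc there are at most $4s\Delta\le n$ choices of a parent in the forest and a leaf. Hence
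$$\sum_{|X|=s}\Pr(X\text{ jammed})\le\Big(\frac{en}s\Big)^s(2c)^{4s}\Big(\frac{4s\Delta}n\Big)^{2s}\le\Big(\frac{700c^4\Delta^2s}{n}\Big)^s\le(2\lambda)^{-s}.$$
Disjoint sets are jammed independently. So a disjoint jammed family of total size at least $\delta n$ exists with probability at most
$$\lambda^{-\delta n}\prod_X\big(1+\lambda^{|X|}\Pr(X\text{ jammed})\big)\le e\lambda^{-\delta n}.$$
Sum this over the at most $2\cdot4^n$ choices of the sign, $S$ and $Z_1$. ∎

### 5.4 An attempt

Let $I$ be the union of the jammed sets found in earlier attempts. They will be disjoint, so $|I|<2\delta n$ by (P4). Let $I'$ be the set of vertices with fewer than four arcs to heads of leaves in $R_0^+$, or fewer than four arcs from tails of leaves in $R_0^-$. By (1), $|I'|<2\delta n$.

Obtain $Z\supseteq Z_1\cup I\cup I'$ from Lemma 5. The pairs are the links, and the classes are the tails and the heads in each $R_i^\pm$ with $i\ge1$. In these regions use $Z$ as the exceptional set and trim the wires. Let $W$ be the union of $W_0$ and all trimmed wires. The attempt names $W$ and $Z$.

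Put $k_i=n/\lambda^{i/3}$.

**Lemma 11 (one round).** Let $1\le i\le300$. Let $F$ be a linear forest disjoint from the wires of $R_i^\pm$, with at most $\min\{2\delta n,k_{i-1}\}$ paths and no endpoint in $Z$. Let $F'$ be $F$ together with these wires. We can find a linear forest on $V(F')$ with at most $k_i$ paths and no endpoint in $Z$.

*Proof.* Here "tail" and "head" refer to live links in $R_i^\pm$. Form a bipartite graph with the tails and the ends of $F$ on the left, and the heads and the starts of $F$ on the right. A single-vertex path of $F$ has a copy on each side. The edges are:

* the live links and the chords of $R_i^+$ and $R_i^-$;
* arcs from ends of $F$ to heads in $R_i^+$;
* arcs from tails in $R_i^-$ to starts of $F$;
* *bridges*, which are the arcs from tails in $R_i^+$ to heads in $R_i^-$ that are not $F'$-short.

Start with the matching $M$ of all live links. We claim that while at least $k_i/2$ ends are unmatched, we can find an augmenting path of length $O(\log\lambda)$.

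Let $X_0$ be the set of unmatched ends. Let $Y_j$ be the set of heads in $R_i^+$ adjacent to $X_j$, and let $X_{j+1}$ be the set of their partners in $M$. Augmentation keeps all heads matched, so $|X_{j+1}|=|Y_j|$. Each $X_j$ consists of ends of $F$ and tails in $R_i^+$, and each of its vertices has at least $2\tau-2\ge\tau$ neighbours in $Y_j$. While $|X_j|<3\delta n$, either $|Y_j|\ge2|X_j|$ or $X_j\cup Y_j$ is crowded.

Thus alternating paths of length $O(\log\lambda)$ reach at least $\delta n$ tails in $R_i^+$. Symmetrically, from the equally many unmatched starts we reach at least $\delta n$ heads in $R_i^-$. By (1) and (P3), a bridge joins these two sets. The two searches use disjoint parts of the bipartite graph, so this proves the claim.

Augment until fewer than $k_i/2$ ends are unmatched. Then $M$ has $O(k_{i-1}\log\lambda)$ *new* arcs, meaning arcs other than links. Replace the live links of these wires in $F'$ by $M$. The result is a disjoint union of cycles and at most $k_i/2+n/\ell$ paths.

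Every cycle has more than $\gamma$ new arcs. Indeed, its new arcs form a nonempty closed trail in $G/F'$. If one of them is a bridge, the assertion holds because bridges are not $F'$-short. Otherwise the cycle can neither leave the wires of $R_i^+$ nor enter those of $R_i^-$. It then lies within the wires of one region, and (5) applies.

Delete one new arc from each cycle. All endpoints lie outside $Z$, and the number of paths is at most
$$k_i/2+n/\ell+O\big(k_{i-1}\log\lambda/\sqrt\lambda\big)\le k_i.\qquad∎$$

Apply Lemma 11 to the received forest for $i=1,\dots,300$ in turn. At most $n/\lambda^{100}$ paths remain. Their endpoints avoid $Z$. They also avoid $R_0^\pm$, since every vertex there is in $Z_1$ or on a wire not yet used.

Give each end four arcs to heads of leaves in $R_0^+$. Repeatedly find an arc at a remaining end whose leaf conflicts with that of no other arc at a remaining end. Select this arc and remove its end. Treat the starts symmetrically.

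If either process gets stuck, the remaining set is jammed and disjoint from $I$. Add it to $I$ and begin a new attempt. By (P4), this happens fewer than $2\delta n$ times.

Otherwise the selected leaves are pairwise non-conflicting. Attach all ends, and then all starts. We obtain a spanning linear forest of $D-W_0$ whose paths start in $B$ and end in $A$. Lemma 9 turns it into a Hamilton cycle. This proves Proposition 6 and completes the proof of Theorem 3. ∎

## 6. All values of $p$

### Proof of Theorem 1

If $np\ge C$, use Theorem 3. Otherwise reject if some vertex has out-degree zero, and run (A) if none does. The latter has probability $(1-(1-p)^{n-1})^n=e^{-\Omega(n)}$. The expected time is $O(n^2)+e^{-\Omega(n)}2^{o(n)}$. ∎

### Proof of the upper bound in Theorem 2

Let $c=np$ and $q=\Pr(\mathrm{Bin}(n-1,p)\le1)$. If $c\le2\log n$, then $q=\Theta((1+c)e^{-c})$. For larger $c$ we have $f=n/p$. In both cases
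$$\frac n{1+c}\min\{n,1/q\}=O(f). \tag{6}$$

Scan the rows in order, leaving each row once two ones have been seen. Reject as soon as a row has at most one. By Finner's inequality, the first $j$ rows all pass with probability at most $e^{-qj/2}$.

Scanning one row has expected cost $O(\min\{n,1/p\})=O(n/(1+c))$. This cost is a decreasing function of the edges, while reaching the row is an increasing event. By Harris's inequality and (6), the total expected cost is
$$O\Big(\frac n{1+c}\sum_{j=0}^{n-1}e^{-qj/2}\Big)=O(f).$$

Suppose all rows pass, which has probability at most $e^{-qn/2}$. If $c<C$, run (A), at expected cost $o(1)$. If $c\ge C$, run (B) for its $O(n/p)$ steps. By (6), the expected cost is $O(e^{-qn/2}n/p)=O(f)$. If (B) gives no answer, run the algorithm of Theorem 3. This adds $o(n^{-7})O(n^6)+O(1)$ to the expectation. ∎

### Proof of the lower bound in Theorem 2

By conditioning on its coins, we may assume the algorithm is deterministic. Let $G^+$ consist of $G$ and all unqueried pairs. The algorithm can accept only after seeing $n$ edges, and can reject only if $G^+$ is not Hamiltonian. With at most $n/3$ queries, $G^+$ has minimum degree at least $n/2$ and is Hamiltonian, so neither answer is possible. This settles bounded $c$, where $f=O(n)$.

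Now let $c$ exceed a large constant. Put $q_0=(1+c)e^{-c}$ and $t=\eta f$, for a small constant $\eta>0$. Then
$$tp\le\eta\min\{n,1/q_0\}.$$
Stop the algorithm after $t$ queries. It suffices to show that it has answered with probability $O(\eta)$.

The expected number of edges seen is at most $tp$, so it accepts with probability at most $\eta$. The probability that more than $c^2$ edges are seen at some vertex is at most
$$2tp\cdot\Pr(\mathrm{Bin}(n,p)\ge c^2-1)\le2tp\,q_0\le2\eta.$$

Call a vertex *heavy* once $\lceil1/p\rceil$ pairs at it have been queried. At most $2tp\le2\eta n$ vertices become heavy.

Suppose the algorithm rejects. Apply Lemma 7 to $G$, with $P$ empty, $Y=V$, and both demands at every heavy vertex. The first outcome would give a spanning linear forest with at least $(1-4\eta)n$ paths and no heavy endpoint. In $G^+$, each endpoint is adjacent to all but at most $n/c$ other vertices. Ghouila-Houri's theorem, applied to the digraph whose nodes are these paths, would then make $G^+$ Hamiltonian.

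So the second outcome holds. It gives a nonempty set $K$ of heavy vertices such that
$$K\cup N(K)\text{ is connected in }G\quad\text{and}\quad|N(K)\setminus K|<2|K|. \tag{7}$$

Fix a vertex $v$. Condition on the history at the moment it becomes heavy, and assume that no vertex has more than $c^2$ seen edges at that moment. We bound the probability that $v$ is a first vertex to become heavy in a set $K$ as above. If it is, every vertex of $K$ currently has at most $\lceil1/p\rceil$ queried pairs.

For $|K|=1$, the probability is at most $\Pr(\mathrm{Bin}(n-1-\lceil1/p\rceil,p)\le1)\le e^4q_0$.

Let $|K|=s$ with $2\le s\le2\eta n$. By (7), $K\cup N(K)$ is spanned by a tree containing $v$ with fewer than $3s$ vertices. The conditional expected number of $j$-edge trees containing $v$ is at most $(4(c^2+c))^j$, since each edge is either already seen or unqueried. Given the tree, there are at most $2^{3s}$ choices for $K$. At least $s(n-3s-\lceil1/p\rceil)\ge0.9sn$ unqueried pairs from $K$ to vertices outside the tree must be non-edges. These sizes therefore contribute at most
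$$\sum_{s\ge2}3s\,(16c^2)^{3s}e^{-0.9cs}\le q_0.$$

At most $2tp$ vertices become heavy. Summing over $v$, the algorithm rejects with probability at most $2\eta+2tp(e^4+1)q_0=O(\eta)$. For small $\eta$ it thus needs more than $t$ queries with probability at least $1/2$. ∎

The optimal expected time for digraphs remains open. I have not tried to optimize the exponent 6 or any of the constants.
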